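\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\C}{{\bf C}}
\newcommand{\R}{{\bf R}}
\newcommand{\A}{{\cal A}}
\newcommand{\G}{{\cal G}}
\newcommand{\I}{{\cal I}}
\newcommand{\Mat}{{\rm Mat}}
\newcommand{\sect}[1]{\bigskip\begin{center}{\sc #1}\end{center}}
\newcommand{\head}[1]{\par\medskip{\sc #1}}
\newcommand{\exam}[1]{\par\medskip{\it #1}}
\newcommand{\pf}{\par\smallskip\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\Box$\par\medskip}

\begin{document}
\begin{center}
{\bf FILTRATIONS, MARTINGALES AND THE UNIVERSALITY\\
OF THE SYMMETRIC FOCK SPACE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine which noncommutative filtrations can be realized by adapted operators on the symmetric Fock space. A filtration with a faithful state and trivial initial algebra embeds into the Hudson--Parthasarathy filtration, with all conditional expectations preserved, if and only if its martingales have absolutely continuous brackets. Multiplicity one is enough, and no notion of independence is assumed. Without faithfulness there is one more necessary condition, a {\it maximum principle}, and the two conditions together are again sufficient. As a result, the bosonic fundamental processes generate the filtered Brownian motion, all generalized Brownian motions, and classical processes such as Walsh's Brownian motion, which cannot be built from any classical Brownian motion.\\[5pt]
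Mathematics Subject Classification (2020): 81S25, 46L53, 60G44
\end{abstract}

\sect{1. Introduction}

This paper is about the following question. Which stochastic processes, commutative or not, can be built from the creation, annihilation and number processes on the symmetric Fock space?

The question lies behind the attempts to unify noncommutative probability. Lenczewski [14] deforms the coproduct by a group-like projection,
$$
\Delta(X)=X\otimes P+P\otimes X .
$$
His random walks converge to {\it filtered} operators $a^{*}(f\otimes e_k)P^{(\sigma)}$ on a Fock space with infinitely many colors, and sums of these give the Boolean, $m$-free and free Brownian motions. Since the filter $P^{(\sigma)}$ acts on the future, they need a modification [15] of the calculus of Hudson and Parthasarathy [10]. Fock space realizations are also known for fermionic noise [11], free noise [18], Markov chains [17], certain Az\'ema martingales [7], L\'evy processes on $*$-bialgebras [19], [20], and Boolean and monotone L\'evy processes [8].

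Each of these constructions starts from special knowledge of the process, such as a rule for mixed moments, a generator or a chaos expansion. There are calculi which avoid a representation altogether [1], [12]. To our knowledge, no general criterion for the existence of one has been available, even in the commutative case.

We give such a criterion. Let $M$ be a von Neumann algebra with separable predual and a faithful normal state $\varphi$. Let it be generated by increasing subalgebras $M_t$ with $\varphi$-preserving conditional expectations $E_t$, and let $M_0=\C$. Write $x_t=E_t(x)$. We say that the {\it brackets are absolutely continuous} if for every $x\in M$ there is an integrable function $r\mapsto\nu_r\in M_*^+$ such that
\begin{equation}\tag{1.1}
\varphi\big((x_t-x_s)^*y(x_t-x_s)\big)=\int_s^t\nu_r(y)\,dr,\qquad s<t,\quad y\in M_s .
\end{equation}
For commutative $M$ this is the usual absolute continuity of predictable brackets. We prove (Theorem 6.2) that (1.1) holds if and only if there is a normal unital $*$-representation $\pi$ of $M$ on the symmetric Fock space over $L^2(\R^+)$ such that
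\begin{equation}\tag{1.2}
\pi\circ E_t={\bf E}_t\circ\pi,\qquad t\geq0,
\end{equation}
where ${\bf E}_t$ is the vacuum conditional expectation. Thus $\pi$ takes $\varphi$ to the vacuum state, adapted processes to adapted processes and martingales to martingales. Regular martingales become Hudson--Parthasarathy integrals. The general criterion, which needs no faithfulness, is Theorem 2.6.

Two classical obstructions disappear here. The first is multiplicity: infinitely many independent Brownian motions fit into the Fock space with one color. The second was found by Tsirelson [22]. Walsh's Brownian motion satisfies (1.1), but it cannot be realized in any Brownian filtration.

The idea of the proof is as follows. Condition (1.1) gives every vector an It\^o derivative, and we want repeated differentiation to produce a chaos expansion. Part of the norm may be lost in this process. However, the derivative is determined only up to operators which commute with the past. We use this freedom, together with an auxiliary noise, to exchange a given vector for one which defines almost the same state and behaves like an exponential vector. A Baire category argument then removes the loss altogether. The resulting $\pi$ is not explicit, and we claim nothing about its behavior under time shifts.

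Several tools are borrowed. The Fock space gradient is that of the abstract It\^o calculus (see [2]), and iterating a martingale representation is the classical route to chaos expansions. The loss of norm is measured as in the theory of conservative quantum dynamical semigroups [6]. Lemma 5.1 is a form of Uhlmann's theorem [23], and Proposition 4.2 is modelled on the Girsanov transformation.

In Section 2 we introduce gradients and state the main theorem. In Section 3 we pass from gradients to Fock spaces and prove necessity. Sufficiency is proved in Sections 4 and 5. Faithful states are treated in Section 6, and stochastic integrals and white noises in Section 7.

All Hilbert spaces are separable. We write $\omega_\xi=\langle\xi,\cdot\,\xi\rangle$ and omit tensor factors equal to the identity.

\sect{2. Filtrations and gradients}

We work at the level of Hilbert spaces in order to include states which are not faithful.

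\head{Definition 2.1.} A {\it filtration} is a Hilbert space $H$ with increasing projections $(e_t)_{t\geq0}$ tending strongly to $1$, and increasing von Neumann algebras $M_t\subset B(H)$, such that $M_t$ commutes with $e_t$. We put $H_t=e_tH$. A family of vectors is a {\it martingale} if $e_sm_t=m_s$ for $s\leq t$. A family $X_t\in M_t$ is a martingale if $e_sX_te_s=X_se_s$ for $s\leq t$.

\medskip
Let $\Sigma_n=\{0<r_1<\dots<r_n\}$. We write the symmetric Fock space over $L^2(\R^+,\G)$ as
$$
\Gamma(\G)=\C\Omega\oplus\bigoplus_{n\geq1}L^2(\Sigma_n,\G^{\otimes n}),
$$
call $\G$ the {\it color space}, and put $\Gamma=\Gamma(\ell^2)$. Let $P_t$ be the projection onto the space $\Gamma(\G)_t$ of vectors with no particle later than $t$. An operator on $h\otimes\Gamma(\G)$ is {\it adapted at $t$} if it is the ampliation of an operator on $h\otimes\Gamma(\G)_t$. The ampliation of $P_tXP_t$ is denoted by ${\bf E}_t(X)$.

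\head{Definition 2.2.} A {\it Fock realization} of a filtration $H$ with color space $\G$ is a unitary
$$
U:H\otimes\Gamma\to H_0\otimes\Gamma(\G)
$$
which is the identity on $H_0\otimes\Omega$, satisfies $U(e_t\otimes P_t)=P_tU$, and is such that $\pi(x)=U(x\otimes1)U^*$ is adapted at $t$ for every $x\in M_t$.

\medskip
Thus $\pi$ preserves martingales and the states given by vectors of $H_0$.

Let $\I(H)$ be the space of all $b\in L^2(\R^+,H)$ with $b_r\in H_r$ almost everywhere. Adapted step functions are dense in it. Let $\A_0$ be the $*$-algebra spanned by the functions $x1_{(s,t]}$, $x\in M_s$. It acts pointwise on $\I(H)$, where it generates a von Neumann algebra $\A$. It also acts on $H\ominus H_0$ by
$$
\Theta(x1_{(s,t]})=x(e_t-e_s).
$$
The words {\it module} and {\it module map} refer to $\A_0$.

\head{Definition 2.3.} A {\it gradient} of $H$ with color space $\G$ is a linear map $D:H\to\I(H)\otimes\G$ such that $D^*D=1-e_0$ and $D\Theta(x)=xD$ for $x\in\A_0$. We write $D_r\xi=(D\xi)_r$.

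\medskip
For example, $(\nabla_r\psi)(r_1,\dots,r_n)=\psi(r_1,\dots,r_n,r)$, understood as zero unless $r_n<r$, is a surjective gradient of $\Gamma(\G)$ for the algebras of all adapted operators.

If a gradient exists, then $t\mapsto e_t$ is strongly continuous. Moreover, $\Theta(Y)=D^*YD$ is a normal representation of $\A$, independent of the choice of $D$.

\head{Lemma 2.4.} {\it (a) A gradient exists if and only if $\omega_\xi\circ\Theta$ is given by a normal functional on $\A$ for a total set of vectors $\xi\in H$.

(b) If $D$ is a gradient of $H$, then
\begin{equation}\tag{2.1}
\widehat D_r=(D_r\otimes P_r)\oplus(e_r\otimes\nabla_r)
\end{equation}
is a gradient of $H\otimes\Gamma$, with the projections $e_t\otimes P_t$ and the algebras $M_t\bar\otimes B(\Gamma_t)$. Its range consists of all adapted processes whose first component lies in ${\rm ran}\,D\otimes\Gamma$.}
\pf (a) Necessity is clear. The vectors with this property form a closed subspace, so under the hypothesis all vectors have it. Decompose $H\ominus H_0$ into cyclic modules. Each of them embeds into $\I(H)\otimes\ell^2$, because every normal positive functional on $\A$ is a vector functional there.

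(b) The product rule for the derivative of $\langle\xi,e_t\xi'\rangle\langle\psi,P_t\psi'\rangle$ gives $\widehat D^*\widehat D=1-e_0\otimes P_0$. The module property is read off from (2.1). For a partition $(t_k)$ we have
$$
\widehat D\sum_k(e_{t_{k+1}}-e_{t_k})\xi\otimes P_{t_k}\psi
=\sum_k1_{(t_k,t_{k+1}]}D\xi\otimes P_{t_k}\psi\ \oplus\ 0 .
$$
In the limit we see that the range contains $(D_r\xi\otimes P_r\psi)\oplus0$. Hence it also contains $0\oplus(e_r\xi\otimes\nabla_r\psi)$. These processes are total in the asserted space. \epf

Every $Y\in\A$ is a bounded measurable family of operators $Y_t$ on $H_t$. We extend $Y_t$ by zero to $H$.

\head{Definition 2.5.} A filtration with a gradient satisfies the {\it maximum principle} if the following holds for all $n\geq1$ and $T>0$. Let $Y\in\A\otimes\Mat_n$ be self-adjoint, put $Y_0=0$, and suppose that
\begin{equation}\tag{2.2}
Y_t\leq Y_s+\Theta(1_{(s,t]}Y)
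\end{equation}
for all $s<t$ in a subset of $[0,T]$ of full measure containing $0$. Then $Y_t\leq0$ for almost all $t\leq T$.

\medskip
Informally, (2.2) says that the It\^o differential $dY_t$ is negative. We can now state the main result.

\head{Theorem 2.6.} {\it For a filtration $H$ the following are equivalent:

(i) $H$ has a Fock realization with color space $\C$;

(ii) $H$ has a Fock realization with some color space;

(iii) $H$ has a gradient and satisfies the maximum principle.}

\exam{Example.} The maximum principle is not automatic. Let $H=\C\oplus L^2(\R^+)$, and let $M_t$, $t>0$, be generated by the projection $p$ onto the second summand. A gradient exists by Lemma 2.4, but $Y_t=pe_t$ satisfies (2.2).

\sect{3. Chaotic gradients}

In this section we show that a Fock realization amounts to a gradient whose iteration loses no norm.

Regard a gradient $u$ of $H$ as a map into $H\otimes L^2(\R^+,\G)$. It can then be iterated, and $(u^k\xi)(r_1,\dots,r_k)=u_{r_1}\cdots u_{r_k}\xi$ is supported on $\Sigma_k$. For $\xi\in H\otimes R$, where $R$ is any auxiliary Hilbert space, put
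$$
Q_u(\xi)=\lim_{k\to\infty}\|u^k\xi\|^2 .
$$
The sequence decreases. Hence $Q_u$ is the quadratic form of a positive contraction on $H$, amplified to $H\otimes R$. It vanishes on $H_0\otimes R$, and
\begin{equation}\tag{3.1}
Q_u(\xi)=Q_u(u\xi)=\int_0^\infty Q_u(u_r\xi)\,dr .
\end{equation}

\head{Definition 3.1.} A gradient $u$ is {\it chaotic} if $Q_u=0$.

\head{Lemma 3.2.} {\it Let $u$ be a surjective chaotic gradient of $H$ with color space $\G$. Then $V\xi=(e_0u^k\xi)_{k\geq0}$ is a unitary from $H$ onto $H_0\otimes\Gamma(\G)$. It satisfies $Ve_t=P_tV$, and $VM_tV^*$ is adapted at $t$.}
\pf Since $\|u^k\xi\|^2=\|e_0u^k\xi\|^2+\|u^{k+1}\xi\|^2$, the map $V$ is isometric. Clearly $Ve_t=P_tV$ and $\nabla_rV=Vu_r$.

Suppose that the range contains all $k$-particle vectors, and let $\psi$ have $k+1$ particles. Then $\nabla_r\psi=Vb_r$ for an adapted process $b$. Write $b=u\xi$ with $e_0\xi=0$. This gives $\psi=V\xi$, so $V$ is onto by induction.

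Let $x\in M_t$, $X=VxV^*$ and $X'={\bf E}_t(X)$. The difference $X-X'$ commutes with $P_t$, vanishes on its range, and commutes with $\nabla_r$ for $r>t$. Induction on the number of particles later than $t$ gives $X=X'$. \epf

From now on $K$ denotes the filtration $H\otimes\Gamma$ with the projections $e_t\otimes P_t$ and the algebras $M_t\otimes1$. Since $\I(K)\subset\I(H)\otimes\Gamma$, its algebra $\A$ is that of $H$.

\head{Theorem 3.3.} {\it If $H$ or $K$ has a chaotic gradient, then $H$ has a Fock realization with color space $\C$.}
\pf Let $L$ be any filtration with a chaotic gradient $D$ with color space $\G$. Suppose that there is a module unitary
\begin{equation}\tag{3.2}
c:\I(L)\otimes\ell^2\to(\I(L)\otimes\G)\ominus{\rm ran}\,D .
\end{equation}
It commutes with scalar functions of time, so it is given by operators $c_r$. By Lemma 2.4,
$$
u_r=D_r\otimes P_r+c_r(e_r\otimes\nabla_r)
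$$
is a surjective gradient of $L\otimes\Gamma$ for the algebras $M_t\bar\otimes B(\Gamma_t)$.

We show by induction on $n$ that $Q_u(\zeta)=0$ when the second factor of $\zeta$ has $n$ particles. The second term of $u_r\zeta$ has $n-1$ particles, or is zero if $n=0$. It is therefore a null vector of $Q_u$, and
$$
Q_u(\zeta)=\int Q_u\big((D_r\otimes P_r)\zeta\big)\,dr .
$$
Iterating, we get $Q_u(\zeta)\leq\|D^k\zeta\|^2\to0$. Lemma 3.2 now gives a unitary $L\otimes\Gamma\to L_0\otimes\Gamma(\G)$ which makes $M_t\bar\otimes B(\Gamma_t)$ adapted.

We use this twice. First take $L=H$ or $L=K$, and add infinitely many unused colors to $\G$, so that $\G\cong\ell^2$. Each module in (3.2) then embeds into the other, so they are isomorphic. We obtain a unitary $L\otimes\Gamma\to H_0\otimes\Gamma$.

Next take $L'=\C\oplus L^2(\R^+)$ with $M_t=\C$, $\G=\C$ and $D_r(\alpha\oplus g)=g(r)\oplus0$. Here $D^2=0$, and both modules in (3.2) have infinite Lebesgue multiplicity. We obtain a unitary $L'\otimes\Gamma\to\Gamma(\C)$ which makes $B(\Gamma_t)$ adapted.

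The composition maps $L\otimes\Gamma\otimes L'$ onto $H_0\otimes\Gamma(\C)$. Finally, $\Gamma\otimes L'$ and $\Gamma\otimes\Gamma\otimes L'$ can be identified with $\Gamma$ in a way which preserves the vacuum and the projections. Indeed, in all three spaces the projections have infinite Lebesgue multiplicity on the complement of the vacuum. \epf

\head{Proposition 3.4.} {\it In Theorem 2.6, (ii) implies (iii).}
\pf The map $u_r=U^*\nabla_rU$ is a chaotic gradient of $K$. Its restriction to $H\otimes\Omega$ is a gradient $D$ of $H$ with color space $\Gamma\otimes\G$.

Let $Y$ satisfy (2.2), let $t$ belong to the set of full measure, and let $\zeta\in K_t\otimes\C^n$. Decompose $\zeta$ according to the last particle in $\Gamma$, putting $\zeta_0=P_0\zeta$ and $\zeta_s=\nabla_s\zeta$. Then
\begin{align*}
\langle\zeta,Y_t\zeta\rangle
&=\langle\zeta_0,Y_t\zeta_0\rangle+\int_0^t\langle\zeta_s,Y_t\zeta_s\rangle\,ds\\
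&\leq\langle\zeta_0,\Theta(1_{(0,t]}Y)\zeta_0\rangle
+\int_0^t\big\langle\zeta_s,\big(Y_s+\Theta(1_{(s,t]}Y)\big)\zeta_s\big\rangle\,ds .
\end{align*}
By (2.1) and Fubini's theorem the right side is $\langle\widehat D\zeta,Y\widehat D\zeta\rangle$. This does not depend on the gradient of $K$, so
$$
\langle\zeta,Y_t\zeta\rangle\leq\int_0^t\langle u_r\zeta,Y_ru_r\zeta\rangle\,dr .
$$
Iteration gives $\langle\zeta,Y_t\zeta\rangle\leq\|Y\|\,\|u^k\zeta\|^2\to0$. \epf

\sect{4. Exponential martingales}

In this section and the next we assume condition (iii) of Theorem 2.6. We show first that every state can be approximated by one which comes from an analog of an exponential vector. The results also hold for $H\otimes\C^n$ with the algebras $M_t\otimes\Mat_n$, since this filtration again satisfies (iii).

Fix $T>0$. By a {\it path} we mean a function
$$
\eta_t=e_t\xi+\int_0^tb_r\,dr,\qquad0\leq t\leq T,
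$$
where $\xi\in H_T\otimes\C^d$, $b\in\I(H)\otimes\C^d$ and $d$ is arbitrary. Its {\it compensator} is the normal self-adjoint functional
$$
\theta_\eta(Y)=\langle\xi,\Theta(Y)\xi\rangle
+\int_0^T\big(\langle\eta_r,Y_rb_r\rangle+\langle b_r,Y_r\eta_r\rangle\big)\,dr
$$
on $\A$. Expanding the scalar product shows that
\begin{equation}\tag{4.1}
\omega_{\eta_t}(x)-\omega_{\eta_s}(x)=\theta_\eta(x1_{(s,t]}),\qquad x\in M_s .
\end{equation}
The pair $(\omega_{\eta_T},\theta_\eta)$ depends norm-continuously on $(\xi,b)$, and it is additive under direct sums of paths.

\head{Lemma 4.1.} {\it Let $\omega$ be a normal positive functional on $M_Te_T$ and let $\epsilon>0$. There is a path with $\|\omega_{\eta_T}-\omega\|<\epsilon$ and $\|\theta_\eta\|<\epsilon$.}
\pf The pairs $(\omega_{\eta_T},\theta_\eta)$ form a convex cone. Suppose that $(\omega,0)$ is not in its closure. By the Hahn--Banach theorem there are self-adjoint $x\in M_Te_T$ and $Y\in\A$ such that $\omega(x)>0$ and
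\begin{equation}\tag{4.2}
\langle\eta_T,x\eta_T\rangle\leq\theta_\eta(Y)
\end{equation}
for every path.

Let $0<s<t<T$ be Lebesgue points of all matrix coefficients of $Y$, and let $\zeta\in H_t$. Take
$$
\xi=(e_t-e_s)\zeta,\qquad
b=\delta^{-1}1_{(s,s+\delta]}\,e_s\zeta-\delta^{-1}1_{(t,t+\delta]}\,\zeta .
$$
Then $\eta_T=0$. Letting $\delta\to0$ in (4.2), we obtain
$$
0\leq\big\langle\zeta,\big(\Theta(1_{(s,t]}Y)+Y_s-Y_t\big)\zeta\big\rangle .
$$
For $s=0$ take $\xi=\zeta$ and omit the first term of $b$. This gives the same inequality with $Y_0=0$.

The maximum principle yields $Y\leq0$ on $[0,T]$. Now (4.2) with $b=0$ gives $x\leq0$, which contradicts $\omega(x)>0$. \epf

The drift $b$ of this path may be very large. The next step replaces it by a scalar drift without changing the states.

\head{Proposition 4.2.} {\it Let $\zeta\in K_T$ and $\epsilon>0$. There are $\tau_0\in(0,T)$, $\lambda>0$, a process $v\in\I(H)\otimes\ell^2$ with $\|v\|^2<\epsilon$, and a norm-continuous family $(\omega_t)_{t\leq T}$ of functionals on $M_T$, such that $\|\omega_T-\omega_\zeta\|<\epsilon$ and
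\begin{equation}\tag{4.3}
\omega_t(x)-\omega_s(x)=\int_s^t\omega_{v_r}(x)\,dr,\qquad x\in M_s .
\end{equation}
Moreover, for every $0<\tau\leq\tau_0$ and every infinite-dimensional $\G\subset\ell^2$ there are vectors $z_t\in K_t$, $\tau\leq t\leq T$, such that

(a) $\omega_{z_t}=\omega_t$ and $e^{\lambda t/2}z_t$ is a martingale;

(b) each $z_t$ has exactly one particle in $[0,\tau]$, whose color lies in $\G$, and $z_\tau\in H_0\otimes L^2([0,\tau],\G)$.}
\pf Apply Lemma 4.1 to $\omega_\zeta$ and $\epsilon/2$. By continuity we may assume that $b=\sum_i1_{(s_i,s_{i+1}]}b^i$, where $s_i>0$ and $b^i\in H_{s_i}\otimes\C^d$. We may also assume that $\xi$ and all $b^i$ are annihilated by $e_{\tau_0}-e_0$ for some positive $\tau_0<\min s_i$.

Add to the path the martingales $\delta e_tb^i$ as further direct summands. If $\delta$ is small, the two estimates persist. On $(s_i,s_{i+1}]$ the drift is now $\delta^{-1}$ times one of the added components. It therefore has the form $B_t\eta_t$, where $B_t$ is a step function with values in scalar matrices.

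Write the compensator of the new path as $\omega_v-\omega_{v'}$, where $v,v'\in\I(H)\otimes\ell^2$ are supported in $(\tau_0,T]$ and $\|v\|^2+\|v'\|^2<\epsilon/2$. We may assume that $v'$ does not use the first color. Regarded as a vector of $K$ with one particle, $1_{[0,t]}v'$ is a martingale. Add it as one more summand.

After renaming $d$ we have a path $\eta_t\in K_t\otimes\C^d$ for which $\eta_t-\int_0^tB_r\eta_r\,dr$ is a martingale. The functionals $\omega_t=\omega_{\eta_t}$ have the required properties by (4.1).

Choose $\lambda>2\sup\|B_t\|$ and put
$$
Z_t=-B_t-\lambda/2,\qquad S_t=(\lambda+B_t+B_t^*)^{1/2}.
$$
Factor $\Gamma=\Gamma_\tau\otimes\Gamma'\otimes\Gamma''$, where $\Gamma''$ describes the particles of the first color later than $\tau$. The path $\eta$ is in the vacuum state in both $\Gamma_\tau$ and $\Gamma''$, so we drop these factors from it. By Picard iteration there are maps $W_t:\C^d\to\C^d\otimes\Gamma''_t$ with
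$$
W_ta=a\otimes\Omega+\int_\tau^tW_rZ_ra\,dr+\nabla^*\big(r\mapsto1_{(\tau,t]}(r)W_rS_ra\big).
$$
The matrix $C=W^*W$ solves $C'=Z^*C+CZ+SCS$ with $C_\tau=1$. Since $Z+Z^*+S^2=0$, each $W_t$ is an isometry.

Identify $\C^d$ with a subspace of $L^2([0,\tau],\G)\subset\Gamma_\tau$ and put $z_t=W_t\eta_t$. Then (b) holds and $\omega_{z_t}=\omega_t$. For $\tau\leq s\leq t$, the projection of $z_t$ onto $K_s$ is $(P_sW_t)\big((e_s\otimes P_s)\eta_t\big)$. Its derivative in $t$ equals
$$
(P_sW_t)(Z_t+B_t)\big((e_s\otimes P_s)\eta_t\big),
$$
which is $-\lambda/2$ times that projection. Hence $e^{\lambda t/2}z_t$ is a martingale. \epf

\sect{5. Existence of a chaotic gradient}

We now choose a gradient for which the martingales of Section 4 are almost their own derivatives. We then direct all other vectors towards them.

We will use the fact that submodules and module maps for $\A_0\otimes\Mat_n$ are ampliations of those for $\A_0$.

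\head{Lemma 5.1.} {\it Let $y,z\in\I(K)\otimes\C^n$ and let $\|\omega_y-\omega_z\|\leq\epsilon$ on $\A\otimes\Mat_n$. There is a module isometry $w:\I(K)\to\I(K)\otimes\ell^2$ with $\|wy-(z\oplus0)\|\leq2\sqrt\epsilon$.}
\pf The Jordan decomposition gives $\omega_y+\omega_a=\omega_z+\omega_b$, where $a,b\in\I(K)\otimes\C^n\otimes\ell^2$ have norm at most $\sqrt\epsilon$. Hence $x(y\oplus a)\mapsto x(z\oplus b)$ is an isometry of cyclic modules. Extend it by mapping the orthogonal complement identically into a further copy of the space. Its restriction to the first summand is the required $w$. \epf

Let $f_\tau$ be the projection of $K$ onto the vectors with exactly one particle in $[0,\tau]$. It commutes with $\Theta(\A_0)$ and vanishes on $K_0$. It tends strongly to $0$ as $\tau\to0$.

\head{Proposition 5.2.} {\it Let $y\in\I(K)\otimes R$ and $\epsilon>0$. For every sufficiently small $\tau$ there are a gradient $D^\tau$ of $K$ and a module isometry $w:\I(K)\to\I(K)\otimes\ell^2$ with the following property. If a gradient $u$ agrees with $D^\tau$ on $f_\tau K$, up to an isometry of color spaces, then $Q_u(wy)<\epsilon$.}
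\pf The function $y\mapsto Q_u(wy)^{1/2}$ is $1$-Lipschitz for all $u$ and $w$. We may therefore assume that $R=\C^n$ and that $y$ is a left-continuous adapted step function supported in some $(0,l]$.

Let $\delta>0$. For each $T\in(0,l]$ apply Proposition 4.2, with matrix coefficients, to $\zeta=y_T$ and $\delta$. There is an interval $J_T=(T',T]$, $T'>0$, on which $y$ is constant and $\|\omega_r-\omega_{y_r}\|<\delta$. Countably many of these intervals cover $(0,l]$. Choose finitely many, $J_{T_1},\dots,J_{T_k}$, such that the integral of $\|y_r\|^2$ outside their union is less than $\delta$.

Let $\tau$ be smaller than their left endpoints and than the corresponding numbers $\tau_0$. Take the vectors $z^j_t$ of Proposition 4.2 with mutually orthogonal color spaces $\G_j$.

Fix $j$ and omit it from the notation. Put $m_t=e^{\lambda t/2}z_t$ and define an adapted process, with values in $K\otimes\C^n$ tensored with a color space, by
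$$
g_r=\begin{cases}
m_\tau(r), & r\leq\tau,\\
\sqrt\lambda\,m_r\oplus e^{\lambda r/2}v_r, & \tau<r\leq T,\\
0, & r>T.
\end{cases}
$$
Here $m_\tau(r)\in H_0\otimes\C^n\otimes\G$ is the value at $r$ of the one-particle vector $m_\tau$. We claim that
\begin{equation}\tag{5.1}
\langle m_T,\Theta(Y)m_T\rangle=\langle g,Yg\rangle,\qquad Y\in\A_0\otimes\Mat_n .
\end{equation}
Let $Y=x1_{(s,t]}$. If $t\leq\tau$, the claim follows from property (b). If $\tau\leq s<t\leq T$, then by (a) and (4.3) the left side equals
$$
e^{\lambda t}\omega_t(x)-e^{\lambda s}\omega_s(x)
=\int_s^te^{\lambda r}\big(\lambda\omega_r(x)+\omega_{v_r}(x)\big)\,dr ,
$$
which is the right side.

By (5.1), $\Theta(Y)m_T\mapsto Yg$ is a module isometry. Its domain lies in $f_\tau K\otimes\C^n$, and the domains for different $j$ are orthogonal. Define $D^\tau$ by these maps, and by (2.1) on the orthogonal complement of their domains, using separate colors for each part.

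Let $u$ be as in the statement and put $q(t)=Q_u(m_t)$. We have $D^\tau m_t=1_{[0,t]}g$, and $Q_u(g_r)=0$ for $r\leq\tau$. So (3.1) becomes
$$
q(t)=\int_\tau^t\big(\lambda q(r)+e^{\lambda r}Q_u(v_r)\big)\,dr .
$$
Solving this equation, we find a bound in which $\lambda$ no longer appears:
\begin{equation}\tag{5.2}
Q_u(z_t)=e^{-\lambda t}q(t)=\int_\tau^tQ_u(v_r)\,dr<\delta .
\end{equation}

Finally, let $\bar z_r=z^j_r$, where $j$ is the first index with $r\in J_{T_j}$, and let $\bar z_r=0$ if there is none. Then $Q_u(\bar z)\leq l\delta$ by (5.2), and $\|\omega_y-\omega_{\bar z}\|\leq(l+1)\delta$. The isometry of Lemma 5.1 satisfies $Q_u(wy)\leq9(l+1)\delta$, which is less than $\epsilon$ for small $\delta$. \epf

Let ${\cal U}$ be the set of gradients of $K$ with color space $\ell^2$. It is a nonempty, strongly closed set of contractions, and hence a Polish space.

\head{Theorem 5.3.} {\it The chaotic gradients form a dense $G_\delta$ subset of ${\cal U}$.}
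\pf Fix a unit vector $\xi\in K$ and $\epsilon>0$. The function $u\mapsto Q_u(\xi)=\inf_k\|u^k\xi\|^2$ is upper semicontinuous, so the set $\{u:Q_u(\xi)<3\epsilon\}$ is open. By Baire's theorem and the separability of $K$, it is enough to show that this set is dense.

Let $u\in{\cal U}$ and let $\gamma>0$ be small. Choose $N$ with $(1-\gamma)^N<\epsilon$. For $k\geq1$, the vector $u^k\xi$ is an adapted process in its earliest time variable. Thus
$$
y=\bigoplus_{k=1}^N\sqrt{\gamma(1-\gamma)^{k-1}}\;u^k\xi
$$
belongs to $\I(K)\otimes R$ for a suitable $R$. For small $\tau$ take $D^\tau$ and $w$ from Proposition 5.2, and define the gradient
$$
u'=\sqrt{1-\gamma}\;u(1-f_\tau)\ \oplus\ \sqrt\gamma\;wu(1-f_\tau)\ \oplus\ D^\tau f_\tau .
$$
Embed its color space into $\ell^2$ by an isometry which fixes the first $m$ colors of the first summand. Then $u'$ lies in any prescribed neighborhood of $u$, provided $\gamma$ and $\tau$ are small and $m$ is large. This holds uniformly in $w$ and $D^\tau$.

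Write $Q=Q_{u'}$. For $\|\zeta\|\leq1$, equation (3.1) gives
$$
Q(\zeta)\leq(1-\gamma)Q(u\zeta)+\gamma Q(wu\zeta)+3\|f_\tau\zeta\| .
$$
Applying this to $\xi,u\xi,\dots,u^{N-1}\xi$, we obtain
$$
Q(\xi)\leq(1-\gamma)^N+Q(wy)+3\sum_{k<N}\|f_\tau u^k\xi\| .
$$
The first two terms are less than $\epsilon$. The vectors $u^k\xi$ do not depend on $\tau$, so the third term is also less than $\epsilon$ when $\tau$ is small. \epf

\noindent{\it Proof of Theorem 2.6.} The implication from (i) to (ii) is trivial, and that from (ii) to (iii) is Proposition 3.4. Theorems 5.3 and 3.3 show that (iii) implies (i). \epf

\sect{6. Faithful states}

Let $M$, $\varphi$, $M_t$ and $E_t$ be as in the Introduction, with $M_0$ arbitrary for the moment. Let $H=L^2(M,\varphi)$, with cyclic vector $\Omega$, and put $e_tx\Omega=E_t(x)\Omega$.

Since $\Omega$ is separating, $\A$ can be identified with the algebra of adapted processes in $L^\infty(\R^+)\bar\otimes M$. By Lemma 2.4, condition (1.1) then implies that $H$ has a gradient.

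We will use one consequence of the noncommutative Burkholder inequality of Junge and Xu [13]. If $\varphi$ is a trace, $2\leq p<\infty$ and $\Delta_kx=x_{t_{k+1}}-x_{t_k}$, then
\begin{equation}\tag{6.1}
\Big\|\sum_kE_{t_k}\big((\Delta_kx)^*\Delta_kx\big)\Big\|_{p/2}\leq C_p\|x\|_p^2 ,
\end{equation}
where $C_p$ depends only on $p$.

\head{Proposition 6.1.} {\it If $\varphi$ is faithful and $H$ has a gradient, then $H$ satisfies the maximum principle.}
\pf Passing to $M\otimes\Mat_n$, we may take $n=1$. Let $Y_t=a_te_t$, where $a_t\in M_t$ and $a_0=0$, satisfy (2.2) on a set $S$. Fix $T\in S$ and replace $Y$ by $1_{(0,T]}Y$. We show that $a_T\leq0$. Suppose first that $\varphi$ is a trace, and identify $x$ with $x\Omega$.

Take partitions of $[0,T]$ by points $t_k\in S$, with mesh tending to zero. We replace the index $t_k$ by $k$, and put $d_k=e_{k+1}-e_k$ and $I_k=(t_k,t_{k+1}]$.

\smallskip
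{\it Step 1.} By (2.2), the operators $N_t=\Theta(1_{(0,t]}Y)-Y_t$ increase from $N_0=0$, and $a_t=-N_t\Omega$. Hence
$$
\|a_t-a_s\|_2^2\leq\|N_T\|\,\varphi(a_s-a_t).
$$
Compression of (2.2) by $e_s$ gives $E_s(a_t)\leq a_s$. Therefore
\begin{equation}\tag{6.2}
\sum_k\|\Delta_ka\|_2^2\leq\|N_T\|^2,\qquad
\sum_k\|E_k(\Delta_ka)\|_1\leq\|N_T\| .
\end{equation}
Also, $t\mapsto a_t$ is $L^2$-continuous on $S$ outside a countable set. So the step processes $Y'=\sum_ka_k1_{I_k}$ converge strongly to $Y$, and $\Theta(Y-Y')\to0$ strongly.

\smallskip
{\it Step 2.} Let $y\in M_T$ be self-adjoint. We claim that for every polynomial $g$ the vectors
$$
\xi_g=\sum_kd_k\,g(y_{k+1})
$$
converge in $L^2$ as the mesh tends to zero.

Suppose that uniformly bounded adapted step processes $\sum_kc_k1_{I_k}$ converge in $L^2(dt\otimes\varphi)$. Then $\sum_kc_k\Delta_kx$ converges for every $x\in M$, because $\Theta$ is normal. Taking adjoints, we see that $\sum_k(\Delta_kx)c_k$ converges as well.

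For $x\in M_T$, let $h_r\in L^1(M_r)$ be the density of the functional $\langle D_rx^*,\cdot\,D_ry\rangle$ on $M_r$. Then
$$
\sum_kE_k(\Delta_ky\,\Delta_kx)=\sum_k\int_{I_k}E_k(h_r)\,dr\longrightarrow\int_0^Th_r\,dr
$$
in $L^1$. These sums are bounded in $L^4$ by (6.1) and polarization, so they converge in $L^2$. The discrete product rule gives
$$
\sum_kd_k(y\,\Delta_kx)=yx-y_0x_0-\sum_k(\Delta_ky)x_k-\sum_kE_k(\Delta_ky\,\Delta_kx).
$$
Hence the operators $G=\sum_kd_kyd_k$, whose norms are at most $\|y\|$, converge strongly. Finally,
$$
\sum_kd_k\,y_{k+1}^{j+1}=G\sum_kd_k\,y_{k+1}^{j}+\sum_k(\Delta_ky)\,E_k(y_{k+1}^j),
$$
and the step processes with values $E_k(y_{k+1}^j)$ converge boundedly to $y_t^j$. The claim follows by induction on $j$.

\smallskip
{\it Step 3.} Now let $y$ be positive and invertible, and let $g$ be real. Evaluate (2.2) for the interval $I_k$ on the vector $g(y_{k+1})$ and sum over $k$. This gives
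\begin{equation}\tag{6.3}
\sum_k\varphi\big(\Delta_ka\;g(y_{k+1})^2\big)\leq\langle\xi_g,\Theta(Y-Y')\xi_g\rangle .
\end{equation}
The right side tends to zero by Steps 1 and 2.

Put $f(s)=s-g(s)^2$ on the interval $[\|y^{-1}\|^{-1},\|y\|]$. Recall that $\|f(b)-f(c)\|_2\leq\|f'\|_\infty\|b-c\|_2$ for self-adjoint $b,c$ with spectra in this interval. Subtracting and adding $f(y_k)$ and using (6.2), we obtain
$$
\Big|\sum_k\varphi\big(\Delta_ka\;f(y_{k+1})\big)\Big|
\leq\|N_T\|\big(\|f'\|_\infty\|y\|_2+\|f\|_\infty\big).
$$
On the other hand, $\sum_k\varphi(\Delta_ka\;y_{k+1})=\varphi(a_Ty)$. Let the mesh tend to zero in (6.3), and then let $g$ tend to the square root in $C^1$. We conclude that $\varphi(a_Ty)\leq0$, and so $a_T\leq0$.

\smallskip
{\it Step 4.} For general $\varphi$ we use the crossed product by the modular group [21]. By Takesaki's theorem, the modular unitaries $\Delta^{is}$ commute with $e_t$ and normalize $M_t$. On $L^2(\R,H)$ put $\widetilde x=\int^\oplus\Delta^{-is}x\Delta^{is}\,ds$. Let $\widetilde M_t$ be generated by the translations and the operators $\widetilde x$, $x\in M_t$, and define $\widetilde M$ likewise.

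Since $\widetilde M_t\subset M_t\bar\otimes B(L^2(\R))$, the map $D\otimes1$ is a gradient of this filtration. We have $\Theta(\widetilde Y)=\widetilde{\Theta(Y)}$, because both sides are normal in $Y$ and agree on $\A_0$. So $\widetilde Y$ satisfies (2.2).

Let $p$ be the spectral projection of the translation group for a bounded interval. The canonical faithful trace of $\widetilde M$ is finite on $p\widetilde Mp$, where it is the vector functional of some $\Omega\otimes\psi$ with $p\psi=\psi$. On the cyclic subspace of this vector, $e_t\otimes1$ implements the trace-preserving expectation onto $p\widetilde M_tp$. The restricted filtration has a gradient by Lemma 2.4, and $p\widetilde a_tp$ satisfies (2.2) there. The tracial case gives $p\widetilde a_Tp\leq0$. Letting $p$ increase to $1$, we get $a_T\leq0$. \epf

\head{Theorem 6.2.} {\it Let $\varphi$ be faithful and $M_0=\C$. The following are equivalent:

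(i) the brackets are absolutely continuous;

(ii) there is a normal unital $*$-homomorphism $\pi:M\to B(\Gamma(\C))$ with $\pi\circ E_t={\bf E}_t\circ\pi$ for all $t\geq0$;

(iii) there is such a homomorphism into $B(\Gamma(\G))$ for some $\G$.

\noindent Every such $\pi$ is injective, and $\varphi=\omega_\Omega\circ\pi$.}
\pf Assume (i). By Proposition 6.1 and Theorem 2.6 there is a Fock realization on $\Gamma(\C)$. From $e_txe_t=E_t(x)e_t$ we get $P_t\pi(x)P_t=\pi(E_t(x))P_t$. Since $\pi(E_t(x))$ is adapted at $t$, this proves (ii). Clearly (ii) implies (iii).

Assume (iii) and put $\psi=\pi(x)\Omega$. Then $\pi(x_t-x_s)\Omega=(P_t-P_s)\psi$, so (1.1) holds with $\nu_r=\omega_{\nabla_r\psi}\circ\pi$. The last statement follows from the case $t=0$ and the faithfulness of $\varphi$. \epf

\sect{7. Stochastic integrals and white noises}

We finally express martingales through the fundamental processes $A_t^*$, $A_t$ and $\Lambda_t$ on $\Gamma(\C)$, and return to the filtered operators.

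Call a martingale of bounded operators {\it regular} if, for some constant $C$ and all $s<t$,
$$
\|(X_t-X_s)e_s\|^2+\|(X_t-X_s)^*e_s\|^2\leq C(t-s).
$$
Parthasarathy and Sinha [16] proved that every regular adapted martingale on $h\otimes\Gamma(\C)$ is, up to its initial value, a sum of stochastic integrals of bounded adapted operators with respect to $A^*$, $A$ and $\Lambda$. A Fock realization preserves regularity, so we obtain the following.

\head{Corollary 7.1.} {\it Under the conditions of Theorem 2.6 or Theorem 6.2, every regular martingale has a representation
$$
\pi(X_t)=\pi(X_0)+\int_0^t\big(F_r\,dA_r^*+G_r\,dA_r+L_r\,d\Lambda_r\big)
$$
with bounded adapted operators $F_r$, $G_r$, $L_r$. One homomorphism $\pi$ serves for all such martingales.}

\exam{Example 1.} Let $X_t$ be the $q$-Brownian motion, $-1<q<1$. Its vacuum state is a faithful trace, and $\|X_t-X_s\|\leq C\sqrt{t-s}$ (see [4]). The vectors $\xi=a(X_t-X_s)b\,\Omega$ with $a,b\in M_s$ are total in $\Omega^\perp$. Put $Z=X_{t+1}-X_t$. For $s\leq r<r'\leq t$ and $y\in M_r$, the $q$-Wick formula gives
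$$
\langle\xi,y(e_{r'}-e_r)\xi\rangle=(r'-r)\,\omega_{aZb\Omega}(y).
$$
Thus a gradient exists, and $X_t$ is a Hudson--Parthasarathy integral on $\Gamma(\C)$, with no initial space.

\exam{Example 2.} Take a separable classical filtered probability space with trivial initial $\sigma$-field. Theorem 6.2 applies exactly when all square-integrable martingales have absolutely continuous predictable brackets. All adapted real processes are then realized at once as commuting self-adjoint adapted processes on $\Gamma(\C)$.

This covers Walsh's Brownian motion, since its martingales are integrals with respect to one Brownian motion [3]. For three or more rays, Tsirelson's theorem [22] shows that the range of $\pi$ cannot lie in the algebra generated by the operators $A_t+A_t^*$.

\medskip
The vacuum states of Boolean, monotone and filtered noises are not faithful. These noises share the following form. Let $V_0,V_1,\dots$ be any Hilbert spaces and put
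$$
F^{(k)}=\bigoplus_{m\geq0}L^2(\Sigma_m,V_{m+k}),\qquad F=F^{(0)} .
$$
Let $F_t^{(k)}$ consist of the functions supported at times $\leq t$, and let $\Sigma_j^t=\Sigma_j\cap(t,\infty)^j$. Separating the times later than $t$ gives
\begin{equation}\tag{7.1}
F^{(k)}=\bigoplus_{j\geq0}F_t^{(k+j)}\otimes L^2(\Sigma_j^t).
\end{equation}

\head{Definition 7.2.} A bounded operator on $F$ is {\it filtered at $t$} if it has the form $\bigoplus_jx_j\otimes1$ with $x_j\in B(F_t^{(j)})$.

\medskip
Such an operator may depend on the number of later particles and may act on their internal states. It does not see their positions. The operators filtered at $t$ form a von Neumann algebra $M_t$, and these algebras increase with $t$.

Let $M_t$ act on $F^{(k)}$ by $\bigoplus_jx_{k+j}\otimes1$, according to (7.1). These actions are compatible for different $t$. They make $H=\bigoplus_kF^{(k)}$ a filtration containing $F$, with $H_t=\bigoplus_kF_t^{(k)}$.

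\head{Theorem 7.3.} {\it This filtration has a Fock realization on $\big(\bigoplus_kV_k\big)\otimes\Gamma(\C)$. In particular, all operators filtered at $t$ become adapted at $t$, and their joint distributions in the states given by vectors of $V_0$ are preserved.}
\pf Define $D_r:F^{(k)}\to F_r^{(k+1)}$ by
$$
(D_r\psi)(r_1,\dots,r_m)=\psi(r_1,\dots,r_m,r).
$$
Then $D^*D=1-e_0$. For $r>t$, the map $D_r$ raises $k$ by one and lowers $j$ by one in (7.1), and it does not touch the first tensor factor. It therefore commutes with $M_t$, and $D$ is a gradient. It is chaotic because it lowers the number of time variables. Theorem 3.3 completes the proof. \epf

\exam{Example 3.} For $V_n=\G^{\otimes n}$, the filtered fundamental processes of [14] at time $t$ are affiliated with $M_t$. So are the $m$-free and free processes built from them. For $V_n=\C$ we obtain the monotone processes, and for $V_0=V_1=\C$, $V_n=0$ $(n\geq2)$, the Boolean ones.

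\exam{Example 4.} Every positive definite function on pair partitions defines a generalized Brownian motion [5]. Gu\c{t}\u{a} and Maassen [9] represent it on a space $\bigoplus_nV_n\otimes_{S_n}L^2(\R^+)^{\otimes n}$, where $V_n$ carries a unitary representation of the symmetric group. The operator $a^*(f)$ adds the tensor factor $f$ and applies a fixed map from $V_n$ to $V_{n+1}$. Restriction to $\Sigma_n$ identifies this space with $F$. If $f$ is supported in $[0,t]$, then $a^*(f)$ is affiliated with $M_t$.

Hence every generalized Brownian motion has an adapted realization on the symmetric Fock space with an initial space. When its field operators are bounded, it is a regular martingale, and so a Hudson--Parthasarathy integral by Corollary 7.1.

\sect{References}
\begingroup
\parindent=0pt \parskip=3pt

[1] {\sc L.~Accardi, F.~Fagnola, J.~Quaegebeur}, A representation free quantum stochastic calculus, {\it J. Funct. Anal.} {\bf 104} (1992), 149--197.

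[2] {\sc S.~Attal, P.-A.~Meyer}, Interpr\'etation probabiliste et extension des int\'egrales stochastiques non commutatives, {\it S\'eminaire de Probabilit\'es XXVII}, Springer, 1993, 312--327.

[3] {\sc M.~Barlow, J.~Pitman, M.~Yor}, On Walsh's Brownian motions, {\it S\'eminaire de Probabilit\'es XXIII}, Springer, 1989, 275--293.

[4] {\sc M.~Bo\.zejko, B.~K\"ummerer, R.~Speicher}, $q$-Gaussian processes: non-commutative and classical aspects, {\it Commun. Math. Phys.} {\bf 185} (1997), 129--154.

[5] {\sc M.~Bo\.zejko, R.~Speicher}, Interpolations between bosonic and fermionic relations given by generalized Brownian motions, {\it Math. Z.} {\bf 222} (1996), 135--160.

[6] {\sc A.~M.~Chebotarev, F.~Fagnola}, Sufficient conditions for conservativity of quantum dynamical semigroups, {\it J. Funct. Anal.} {\bf 118} (1993), 131--153.

[7] {\sc M.~\'Emery}, On the Az\'ema martingales, {\it S\'eminaire de Probabilit\'es XXIII}, Springer, 1989, 66--87.

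[8] {\sc U.~Franz}, Unification of boolean, monotone, anti-monotone, and tensor independence and L\'evy processes, {\it Math. Z.} {\bf 243} (2003), 779--816.

[9] {\sc M.~Gu\c{t}\u{a}, H.~Maassen}, Generalised Brownian motion and second quantisation, {\it J. Funct. Anal.} {\bf 191} (2002), 241--275.

[10] {\sc R.~L.~Hudson, K.~R.~Parthasarathy}, Quantum Ito's formula and stochastic evolutions, {\it Commun. Math. Phys.} {\bf 93} (1984), 301--323.

[11] {\sc R.~L.~Hudson, K.~R.~Parthasarathy}, Unification of Fermion and Boson stochastic calculus, {\it Commun. Math. Phys.} {\bf 104} (1986), 457--470.

[12] {\sc D.~A.~Jekel, T.~A.~Kemp, E.~A.~Nikitopoulos}, Noncommutative $L^p$-integrators and stochastic differential equations in $L^p$, arXiv:2609.23948.

[13] {\sc M.~Junge, Q.~Xu}, Noncommutative Burkholder/Rosenthal inequalities, {\it Ann. Probab.} {\bf 31} (2003), 948--995.

[14] {\sc R.~Lenczewski}, Filtered random variables, bialgebras and convolutions, {\it J. Math. Phys.} {\bf 42} (2001), 5876--5903.

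[15] {\sc R.~Lenczewski}, Filtered stochastic calculus, {\it Infin. Dimens. Anal. Quantum Probab. Relat. Top.} {\bf 4} (2001), 309--346.

[16] {\sc K.~R.~Parthasarathy, K.~B.~Sinha}, Stochastic integral representation of bounded quantum martingales in Fock space, {\it J. Funct. Anal.} {\bf 67} (1986), 126--151.

[17] {\sc K.~R.~Parthasarathy, K.~B.~Sinha}, Markov chains as Evans--Hudson diffusions in Fock space, {\it S\'eminaire de Probabilit\'es XXIV}, Springer, 1990, 362--369.

[18] {\sc K.~R.~Parthasarathy, K.~B.~Sinha}, Unification of quantum noise processes in Fock spaces, {\it Quantum Probability and Related Topics VI}, World Scientific, 1991, 371--384.

[19] {\sc M.~Sch\"urmann}, {\it White Noise on Bialgebras}, Lecture Notes in Math. 1544, Springer, 1993.

[20] {\sc M.~Sch\"urmann, M.~Skeide, S.~Volkwardt}, Transformations of L\'evy processes, arXiv:0712.3504.

[21] {\sc M.~Takesaki}, {\it Theory of Operator Algebras II}, Springer, 2003.

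[22] {\sc B.~Tsirelson}, Triple points: from non-Brownian filtrations to harmonic measures, {\it Geom. Funct. Anal.} {\bf 7} (1997), 1096--1142.

[23] {\sc A.~Uhlmann}, The ``transition probability'' in the state space of a $*$-algebra, {\it Rep. Math. Phys.} {\bf 9} (1976), 273--279.

\endgroup
\end{document}
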